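\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{property}{Property}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hn}{\mathcal{H}}

\title{A Short Average Case Analysis of\\ Java 7's Dual Pivot Quicksort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wild and Nebel determined the exact expected numbers of comparisons and swaps in
Yaroslavskiy's dual pivot Quicksort, with leading terms $1.9\,n\ln n$ and
$0.6\,n\ln n$, and compared them with those of Sedgewick's variant. We give a
short, self-contained proof of all four exact formulas. When the keys are listed
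in the order in which the algorithm reads them, the cost of partitioning is a
count of patterns of length one and two. Its mean then follows from the relative
order of at most four keys. The recurrence is settled by one particular solution
and a one-line induction.
\end{abstract}

\section{Introduction}

Dual pivot Quicksort splits an array around two pivots and recurses on the three
parts. Sedgewick~\cite{Sed} studied such a method in 1975 and found it inferior to
Hoare's classic algorithm. In 2009, Yaroslavskiy proposed a different one, which
was adopted for Java~7. The two partitioning methods are shown as
Algorithms~\ref{alg:Y} and~\ref{alg:S}.

Wild and Nebel~\cite{WN} computed their exact average costs. They condition on the
ranks of the pivots, count the keys of each class in the range of each pointer by
hypergeometric means, and evaluate double sums over the ranks. A separate lemma
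deals with the way Yaroslavskiy's pointers cross. The recurrence is solved through
four auxiliary sequences. Wild, Nebel and Neininger~\cite{WNN} rederive and extend
the results for Yaroslavskiy's algorithm along the same lines.

Later work offers other routes to the leading terms. Nebel, Wild and
Mart\'inez~\cite{NWM} use a continuous model that also covers pivot sampling.
Aum\"uller and Dietzfelbinger~\cite{AD} view partitioning as classifying one key
after another. With a concentration argument, they obtain its cost up to an error
of $O(n^{1-\delta})$ for some $\delta>0$. Closest to our approach are the exact
analyses of a different strategy, ``Count'', by Aum\"uller et al.~\cite{ADHKP} and
by Neininger and Straub~\cite{NS}. They describe the successive classes by a
P\'olya urn and add up the costs key by key.

We take the idea of following the reading order from \cite{AD,ADHKP,NS}. Our
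contribution is to write the exact costs of Algorithms~\ref{alg:Y}
and~\ref{alg:S}, boundary effects included, as counts of short patterns in that
order. This removes the sums over pivot ranks and the crossing lemma. For the
recurrence, we combine the repertoire method~\cite{GK} with the insertion step
behind R\'egnier's martingale~\cite{Reg}, so that neither repeated differencing nor
generating functions are needed. The proof does not rely on any result of these
papers.

\begin{algorithm}[t]
\small
\begin{verbatim}
 1  if A[1] > A[n] then swap A[1], A[n]
 2  p := A[1];  q := A[n];  h := 2;  k := 2;  g := n-1
 3  while k <= g
 4      if A[k] < p then { swap A[k], A[h];  h := h+1 }
 5      else if A[k] > q then
 6          while A[g] > q and k < g do g := g-1
 7          swap A[k], A[g];  g := g-1
 8          if A[k] < p then { swap A[k], A[h];  h := h+1 }
 9      k := k+1
10  swap A[1], A[h-1];  swap A[n], A[g+1]
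\end{verbatim}
\caption{Yaroslavskiy's partitioning of $A[1..n]$, $n\ge2$, following~\cite{WN}.}
\label{alg:Y}
\end{algorithm}

\begin{algorithm}[t]
\small
\begin{verbatim}
 1  p := A[1];  q := A[n];  if p > q then swap p, q
 2  i := 1;  i1 := 1;  j := n;  j1 := n
 3  loop
 4      i := i+1
 5      while A[i] <= q
 6          if i >= j then goto 16
 7          if A[i] < p then { A[i1] := A[i];  i1 := i1+1;  A[i] := A[i1] }
 8          i := i+1
 9      j := j-1
10      while A[j] >= p
11          if A[j] > q then { A[j1] := A[j];  j1 := j1-1;  A[j] := A[j1] }
12          if i >= j then goto 16
13          j := j-1
14      A[i1] := A[j];  A[j1] := A[i];  i1 := i1+1;  j1 := j1-1
15      A[i] := A[i1];  A[j] := A[j1]
16  A[i1] := p;  A[j1] := q
\end{verbatim}
\caption{Sedgewick's partitioning of $A[1..n]$, $n\ge2$, following~\cite{WN}.}
\label{alg:S}
\end{algorithm}

\section{Results}

Let $p<q$ be the pivots. Any other key is \emph{small} ($s$) if it is below $p$,
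\emph{medium} ($m$) if it lies between $p$ and $q$, and \emph{large} ($l$) if it is
above $q$. Partitioning collects each class in a subarray, which is then sorted
recursively. Subarrays of length at most one cost nothing.

Costs are counted as in~\cite{WN}. In Algorithm~\ref{alg:Y}, line~6 evaluates its
key comparison before the test $k<g$, and swapping a cell with itself counts as a
swap.\footnote{In line~1 we exchange the two array cells, as line~10 requires. The
listing in~\cite{WN} exchanges the variables $p$ and $q$. The counts are the same.}
In Algorithm~\ref{alg:S}, the exchange in line~1 and each assignment to $A[i_1]$ or
$A[j_1]$ count as one swap. We write $\Hn_n=\sum_{i=1}^n 1/i$.

\begin{theorem}[Wild and Nebel~\cite{WN}]\label{thm:main}
For $n\ge4$, the expected costs of sorting a uniformly random permutation of
$\{1,\dots,n\}$ are
\begin{align*}
&\text{Yaroslavskiy, comparisons:}&&\tfrac{19}{10}(n+1)\Hn_{n+1}-\tfrac{711}{200}(n+1)+\tfrac32,\\
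&\text{Yaroslavskiy, swaps:}&&\tfrac35(n+1)\Hn_{n+1}-\tfrac{27}{100}(n+1)-\tfrac7{12},\\
&\text{Sedgewick, comparisons:}&&\tfrac{32}{15}(n+1)\Hn_{n+1}-\tfrac{856}{225}(n+1)+\tfrac32,\\
&\text{Sedgewick, swaps:}&&\tfrac45(n+1)\Hn_{n+1}-\tfrac{19}{25}(n+1)-\tfrac14.
\end{align*}
\end{theorem}

With linear coefficients rounded to two decimals, Yaroslavskiy's algorithm thus uses
$1.9\,n\ln n-2.46\,n+O(\ln n)$ comparisons and $0.6\,n\ln n+0.08\,n+O(\ln n)$ swaps.
We first explain where its comparison count comes from. Section~\ref{sec:analysis}
then gives the full proof.

\subsection{The Advantage of Yaroslavskiy's Method in Four Keys}

Algorithm~\ref{alg:Y} compares a new key with $q$ first exactly when the key read
just before it was large. So one comparison suffices for a large key after a large
one, and for a small key after a small or medium one. Otherwise two are needed.
These events involve only the two keys and the two pivots. Of the $24$ relative
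orders of these four, $4$ give the first event and $6$ give the second. Apart from
the first and the last key, a key therefore costs
\[
2-\tfrac4{24}-\tfrac6{24}=\tfrac{19}{12}
\]
comparisons on average. The recursion turns this into
$\frac65\cdot\frac{19}{12}=\frac{19}{10}$.

\section{Average Case Analysis of Dual Pivot Quicksort}\label{sec:analysis}

Throughout, the input is a uniformly random permutation of $\{1,\dots,n\}$. A key is
\emph{read} when it first takes part in a comparison. Both algorithms visibly have
the following property, since they write only at or behind their scanning pointers.

\begin{property}\label{prop}
Every key comparison involves a pivot, and a key stays in its input cell until it
is read.
\end{property}

\subsection{Solving the Recurrence}

Partitioning preserves randomness, as observed by Hennequin~\cite{Hen}. Indeed, fix
$A[1]$, $A[n]$ and the class of every other cell. By Property~\ref{prop}, this fixes
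the outcomes of all comparisons, and hence the cell to which each cell's key is
sent. The keys within each class are still in uniformly random order, so the same
holds for each resulting subarray.

Let $I_1,I_2,I_3$ be the sizes of the three classes. Each of them equals $k$ for
$n-1-k$ of the $\binom n2$ equally likely pivot pairs. For a sequence $f$ and
$n\ge2$, put
\[
(Rf)_n:=\E\bigl[f_{I_1}+f_{I_2}+f_{I_3}\bigr]
=\frac{3}{\binom n2}\sum_{k=0}^{n-2}(n-1-k)f_k .
\]
If $T_n$ is the expected cost of one partitioning step, the expected total cost
satisfies
\begin{equation}\label{eq:rec}
C_0=C_1=0,\qquad C_n=T_n+(RC)_n\quad(n\ge2).
\end{equation}

\begin{lemma}\label{lem:rec}
If $T_n=a(n+1)+b+\varepsilon/\binom n2$ for $n\ge3$, then for $n\ge4$
\[
C_n=\tfrac65a\,(n+1)\Hn_{n+1}+c\,(n+1)-\tfrac12 b,
\qquad\text{where}\quad
c=\tfrac1{10}\bigl(T_2+T_3+2b-\tfrac{107}5a\bigr).
\]
\end{lemma}

\begin{proof}
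Clearly $R$ maps the constant $1$ to $3$. It fixes the sequence $n+1$, because
$I_1+I_2+I_3=n-2$. Next consider $u_n=(n+1)\Hn_{n+1}$. To pass from $n$ keys to
$n+1$, insert a non-pivot key into a uniformly random one of the $n+1$ gaps in
sorted order. It joins a given class of size $k$ with probability $(k+1)/(n+1)$.
Since $(k+1)(u_{k+1}-u_k)=u_k+k+1$, we get
\[
(Ru)_{n+1}=(Ru)_n+\frac{(Ru)_n+n+1}{n+1},
\qquad\text{that is,}\qquad
\frac{(Ru)_{n+1}}{n+2}=\frac{(Ru)_n}{n+1}+\frac1{n+2}.
\]
With $(Ru)_2=3$ and $\Hn_3=\frac{11}6$, this gives $(Ru)_n=u_n-\frac56(n+1)$.

Let $f_n$ be the claimed expression for $C_n$, taken for all $n\ge0$. The three
facts about $R$ show that $f_n=a(n+1)+b+(Rf)_n$ for $n\ge2$. So the error
$e_n=C_n-f_n$ satisfies
\begin{equation}\label{eq:err}
\tbinom n2 e_n=\varepsilon+3\sum_{k=0}^{n-1}(n-1-k)e_k\qquad(n\ge3).
\end{equation}
We have $C_2=T_2$, $C_3=T_3$ and $u_0+u_1+u_2+u_3=\frac{107}6$, so the choice of $c$
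says precisely that $e_0+e_1+e_2+e_3=0$. Now let $n\ge4$ and assume $e_k=0$ for
$4\le k<n$. Then \eqref{eq:err} reads
\[
\tbinom n2e_n=3(n-3)(e_0+e_1+e_2+e_3)+\bigl[\varepsilon+3(2e_0+e_1)-3e_3\bigr].
\]
The square bracket vanishes by \eqref{eq:err} for $n=3$. Hence $e_n=0$, and the
lemma follows by induction.
\end{proof}

\subsection{Costs of a Single Partitioning Step}

\subsubsection{Notation}

Let $x_1=A[1]$ and $x_2=A[n]$, and let $x_3,\dots,x_n$ be the other keys in the
order in which they are read. The classes of $x_3,\dots,x_n$ form a word $w$ over
$\{s,m,l\}$. We write $\#v$ for the number of occurrences of $v$ as a contiguous
subword of $w$. We put $\lambda=1$ if $w$ ends in $l$, and $\lambda=0$ otherwise.

\begin{lemma}\label{lem:order}
For either algorithm, $(x_1,\dots,x_n)$ is a uniformly random permutation.
Consequently, for $n\ge3$,
\[
\E\#s=\E\#m=\E\#l=\frac{n-2}3,\qquad
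\E\#ls=\E\#lm=\frac{n-3}{12},\qquad
\E\lambda=\frac13 .
\]
\end{lemma}

\begin{proof}
The keys read so far determine the cell to be read next, and this cell still holds
its input key. So the input can be rebuilt from $(x_1,\dots,x_n)$. The map from one
to the other is therefore a bijection on permutations.

For $t\ge3$, the key $x_t$ is the smallest, middle or largest of $x_1,x_2,x_t$ with
probability $\frac13$ each. The keys $x_t,x_{t+1}$ spell $ls$ if and only if
$x_{t+1}<p<q<x_t$, and they spell $lm$ if and only if $p<x_{t+1}<q<x_t$. Each
condition holds for $2$ of the $24$ orders of $x_1,x_2,x_t,x_{t+1}$. The word $w$
has $n-2$ letters and $n-3$ adjacent pairs.
\end{proof}

\subsubsection{Comparisons and Swaps in Algorithm~\ref{alg:Y}}

When an iteration of the outer loop starts, the unread keys are exactly $A[k..g]$.
If $A[k]$ is small or medium, the iteration reads only this key. If it is large,
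line~6 reads keys from the right until it finds one that is not large, or until none
are left. So cutting $w$ after every $s$ and every $m$ yields the blocks read by the
individual iterations. Their costs are as follows, where $r\ge1$.
\begin{center}
\begin{tabular}{lcccccc}
\hline
 & \multicolumn{4}{c}{Comparisons in line} & Total & \\
Block & 4 & 5 & 6 & 8 & comparisons & Swaps\\
\hline
$s$ & 1 & 0 & 0 & 0 & 1 & 1\\
$m$ & 1 & 1 & 0 & 0 & 2 & 0\\
$l^rs$ & 1 & 1 & $r$ & 1 & $r+3$ & 2\\
$l^rm$ & 1 & 1 & $r$ & 1 & $r+3$ & 1\\
$l^r$ at the end of $w$ & 1 & 1 & $r$ & 1 & $r+3$ & 1\\
\hline
\end{tabular}
\end{center}
In the last three rows, line~6 tests $r-1$ large keys and then the key at which it
stops. In the last row it stops at $g=k$, so that key is $A[k]$ itself.

Summing over the blocks and adding lines~1 and~10, we obtain for every input
\begin{align}
\text{comparisons}&=1+\#s+2\,\#m+\#l+2\,\#ls+\#lm+3\lambda,\label{eq:Yc}\\
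\text{swaps}&=\mathbf 1_{\{x_1>x_2\}}+2+\#s+\#ls+\#lm+\lambda.\label{eq:Ys}
\end{align}
By Lemma~\ref{lem:order}, their means for $n\ge3$ are
\begin{align*}
1+\tfrac43(n-2)+\tfrac14(n-3)+1&=\tfrac{19}{12}(n+1)-3,\\
\tfrac52+\tfrac13(n-2)+\tfrac16(n-3)+\tfrac13&=\tfrac12(n+1)+\tfrac76 .
\end{align*}
For $n=2$ the word is empty, and the means are $1$ and $\frac52$.

\begin{example}
On input $3\,5\,8\,1\,9\,7\,4\,2\,6$, the pivots are $3$ and $6$. The other keys are
read as $5\mid8\,2\mid1\mid9\,4\mid7$, so $w=m\mid ls\mid s\mid lm\mid l$. The step
takes $16$ comparisons and $7$ swaps, in agreement with \eqref{eq:Yc}
and~\eqref{eq:Ys}.
\end{example}

\subsubsection{Comparisons and Swaps in Algorithm~\ref{alg:S}}

When an iteration of the outer loop starts, the unread keys are exactly
$A[i+1..j-1]$. Moreover, $A[j]\le q$. Indeed, $A[j]$ is initially a pivot. Later,
since only medium keys are left between $j$ and $j_1$, line~15 leaves in $A[j]$
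either a medium key or the small key that stopped $j$.

In a \emph{complete} iteration, $i$ reads keys up to the first large one, and then
$j$ reads keys up to the first small one. These two keys cost one comparison each,
and all others cost two. So reading $t$ keys takes $2t-2$ comparisons.

In the last iteration the unread keys run out. If it reads $t\ge0$ keys, it takes
$2t+1$ comparisons, in one of two ways.
\begin{itemize}
\item The pointer $i$ finds no large key. After $2t$ comparisons, it tests $A[j]$ in
line~5 and exits.
\item The pointer $i$ stops at a large key, and $j$ finds no small key. After $2t-1$
comparisons, $j$ tests that large key again in lines~10 and~11 and exits.
\end{itemize}
Each small or large key is assigned to $A[i_1]$ or $A[j_1]$ exactly once, as is each
pivot. With $X$ complete iterations, we therefore have
\[
\text{comparisons}=2n-2-2X,\qquad
\text{swaps}=\mathbf 1_{\{x_1>x_2\}}+2+\#s+\#l .
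\]
The mean number of swaps is $\frac52+\frac23(n-2)=\frac23(n+1)+\frac12$ for all
$n\ge2$.

To find $\E X$, delete every $m$ from $w$ and call the result $w'$. A complete
iteration contributes a word $s\cdots s\,l\cdots l\,s$ with at least one $l$. The
last iteration contributes a word $s\cdots s\,l\cdots l$. So $X$ is the number of
occurrences of $ls$ in $w'$.

Condition on the positions of the letters $m$ in $w$, which fixes the length $N$ of
$w'$. The pivots and the medium keys have consecutive values, so we may merge them
into one key $\star$. Each relative order of $\star$ and the other $N$ keys comes
from exactly $2\cdot(\#m)!$ permutations, so all these orders are equally likely.
Two keys $y,z$ that are adjacent in $w'$ spell $ls$ if and only if $z<\star<y$,
which has probability $\frac16$. Finally, $N=0$ if and only if the pivots are $1$
and $n$. Thus
\[
6\,\E X=\E\max(N-1,0)=\E N-1+\Pr[N=0]=\tfrac23(n-2)-1+1\big/\tbinom n2 .
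\]
The mean number of comparisons is therefore
$\frac{16}9(n+1)-3-\frac13\big/\binom n2$ for all $n\ge2$.

\subsection{Total Costs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All four partitioning costs have the form required by Lemma~\ref{lem:rec}.
Table~\ref{tab} lists their parameters and the resulting constant $c$. Substituting
into the lemma gives the four formulas.
\end{proof}

\begin{table}[H]
\caption{Parameters of the partitioning costs, and the constant $c$ of
Lemma~\ref{lem:rec}.}\label{tab}
\smallskip
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lcccccc}
\hline
 & $a$ & $b$ & $\varepsilon$ & $T_2$ & $T_3$ & $c$\\
\hline
Yaroslavskiy, comparisons & $\frac{19}{12}$ & $-3$ & $0$ & $1$ & $\frac{10}3$ & $-\frac{711}{200}$\\
Yaroslavskiy, swaps & $\frac12$ & $\frac76$ & $0$ & $\frac52$ & $\frac{19}6$ & $-\frac{27}{100}$\\
Sedgewick, comparisons & $\frac{16}9$ & $-3$ & $-\frac13$ & $2$ & $4$ & $-\frac{856}{225}$\\
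Sedgewick, swaps & $\frac23$ & $\frac12$ & $0$ & $\frac52$ & $\frac{19}6$ & $-\frac{19}{25}$\\
\hline
\end{tabular}
\end{table}

\section{Conclusion and Future Work}

Both partitioning methods have a very short memory. Yaroslavskiy's chooses its next
pointer from the last key read, and Sedgewick's from the last non-medium key. This is
why a few keys suffice to find their exact average costs. It would be interesting to
see how far the same pattern counts simplify the analysis of variances, or of methods
with more pivots. Strategies such as ``Count'', whose choices depend on all keys read
so far, are not covered by this argument.

\begin{thebibliography}{10}
\small

\bibitem{AD}
M.~Aum\"uller and M.~Dietzfelbinger.
Optimal partitioning for dual-pivot quicksort.
\emph{ACM Trans. Algorithms} 12(2), 2015. arXiv:1303.5217.

\bibitem{ADHKP}
M.~Aum\"uller, M.~Dietzfelbinger, C.~Heuberger, D.~Krenn and H.~Prodinger.
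Dual-pivot quicksort: optimality, analysis and zeros of associated lattice paths.
\emph{Combin. Probab. Comput.} 28, 2019. arXiv:1611.00258.

\bibitem{GK}
D.~H. Greene and D.~E. Knuth.
\emph{Mathematics for the Analysis of Algorithms}. Birkh\"auser, 1981.

\bibitem{Hen}
P.~Hennequin.
Combinatorial analysis of Quicksort algorithm.
\emph{RAIRO Inform. Th\'eor. Appl.} 23(3), 1989.

\bibitem{NWM}
M.~E. Nebel, S.~Wild and C.~Mart\'inez.
Analysis of pivot sampling in dual-pivot Quicksort.
\emph{Algorithmica} 75(4):632--683, 2016. arXiv:1412.0193.

\bibitem{NS}
R.~Neininger and J.~Straub.
Probabilistic analysis of the dual-pivot quicksort ``Count''.
In \emph{Proc. ANALCO}, 2018. arXiv:1710.07505.

\bibitem{Reg}
M.~R\'egnier.
A limiting distribution for Quicksort.
\emph{RAIRO Inform. Th\'eor. Appl.} 23(3), 1989.

\bibitem{Sed}
R.~Sedgewick.
\emph{Quicksort}. PhD thesis, Stanford University, 1975.

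\bibitem{WN}
S.~Wild and M.~E. Nebel.
Average case analysis of Java~7's dual pivot Quicksort.
In \emph{Proc. ESA}, 2012. arXiv:1310.7409.

\bibitem{WNN}
S.~Wild, M.~E. Nebel and R.~Neininger.
Average case and distributional analysis of dual-pivot Quicksort.
\emph{ACM Trans. Algorithms} 11(3), 2015. arXiv:1304.0988.

\end{thebibliography}
\end{document}
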